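# Asymptotic Floquet states in the thermodynamic limit: The role of stable cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulated open many-body system settles into a time-periodic state, whose purity measures how well driving and dissipation prepare it. We find the large-particle-number limit of this state for the open Bose–Hubbard dimer, with no assumption on the mean-field dynamics, which may be chaotic. Along subsequences, the state converges in Hilbert–Schmidt norm to an incoherent mixture of Gaussian states carried by the linearly stable mean-field cycles. All other invariant sets contribute zero purity. It follows that no periodic analytic modulation of the energy offset makes the state asymptotically pure, which answers a question of Hartmann et al. Modulating a complex tunnelling amplitude as well can do so. For hyperbolic regular dynamics we also obtain the leading asymptotics of the negativity. Finally, we prove that for two or more interacting bosons the exact Floquet map has no time-independent Lindblad generator at any sufficiently high frequency.

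*Keywords:* open quantum system, Floquet map, thermodynamic limit, purity, Floquet Lindbladian

## 1. Introduction

A suitably designed environment can pump a many-body system into a pure entangled state [1]. Under periodic modulation the target becomes a periodic family of states, fixed by the one-period propagator, or Floquet map. Hartmann et al. [2] computed this family for a dimer with up to about 300 bosons. They saw the purity and the negativity rise where the mean-field attractor changes from chaotic to periodic. They asked how the two quantities behave as the particle number $N$ diverges, and in particular whether the purity tends to one.

Later numerical studies followed the bifurcations of this model through Husimi functions and Floquet spectra [3–5]. For open mean-field systems, the classical equations and the Gaussian fluctuations around them have been justified on finite time intervals [6–8]. The question of [2] concerns the opposite order of limits, in which time goes to infinity first. For that order, expansions around a stable fixed point are a standard approximation [9, 10], and numerical and semiclassical work relates the steady-state entropy to the type of attractor [11]. To our knowledge, no limit theorem for the purity covers chaotic or coexisting attractors.

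A second question in [2] is whether the Floquet map is the exponential of a Lindblad generator, in the sense of [12]. Negative eigenvalues, found numerically, rule this out at intermediate frequencies. For a driven qubit, such a generator was found at high frequency [13, 14]. Truncated high-frequency expansions often lose the Lindblad form, notably in interacting systems [15]. That failure does not decide the question for the exact map, since it also occurs for the qubit [14].

Our aim is to answer the first question for all parameters and the second at high frequency. Section 2 derives estimates obeyed by every periodic state of a large spin. Section 3 combines them, following the concentration–compactness idea of Lions [16], to obtain the limiting state, purity and negativity. Section 4 treats the effective generator.

## 2. Dissipative Floquet maps of a large spin

We describe $N$ bosons on two sites by a spin $\mathbf S$ of length $j=N/2$, with $S_z=(n_1-n_2)/2$ and $S_x+iS_y=b_1^\dagger b_2$. Put $S_\pm=S_y\pm iS_z$ and $\mathcal D[A]\varrho=A\varrho A^\dagger-\frac12\{A^\dagger A,\varrho\}$. The master equation is

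$$
\dot\varrho=\mathcal L_t\varrho=-i[H(t),\varrho]+\frac\kappa j\mathcal D[S_+]\varrho,\qquad
H(t)=-2JS_x+h(t)S_y-2\varepsilon(t)S_z+\frac u{2j}S_z^2. \tag{1}
$$

The fields $\varepsilon$ and $h$ are smooth and $T$-periodic, and $\kappa>0$. The dimer of [2], whose jump operator is $(b_1^\dagger+b_2^\dagger)(b_1-b_2)=-2iS_+$, corresponds to

$$h=0,\qquad \varepsilon=\mu_0+\mu_1\sin\omega t,\qquad u=UN,\qquad \kappa=2\gamma N.$$

The limit $N\to\infty$ is taken at fixed $u$ and $\kappa$.

The Floquet map $\mathcal P_F$ always has an invariant density matrix. We let $\varrho_N(t)$ be any $T$-periodic state, so uniqueness criteria [17] are not needed. Its purity is $P_N(t)=\operatorname{tr}\varrho_N(t)^2$, with period average $\bar P_N$. Constants $C$ are independent of $N$.

The mean-field equation for the unit vector $s=(x,y,z)$ is

$$\dot s=G\times s,\qquad G=(-2J,\;h,\;uz-2\varepsilon)+\kappa\,s\times e_x .$$

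With $w=y+iz$ it reads

$$\dot w=-2iJw+x\Omega,\qquad \dot x=-\operatorname{Re}(\bar w\Omega),\qquad \Omega=uz-2\varepsilon-ih-\kappa w. \tag{2}$$

(The damping coefficient printed in the mean-field equations of [2] is twice ours, which amounts to rescaling $\gamma$.) Write $\varphi_t$ for the flow from time $0$, $F=\varphi_T$ for the Poincaré map, and $\Phi(t,\tau)$ for the tangent map along a trajectory.

Attach to the trajectory a right-handed frame $(e_1,e_2,s)$ rotating with angular velocity $G$. In this frame $\Phi$ is generated by a drift $K$. We also define a noise matrix $D$ on the tangent plane:

$$Kv=uv_z\,e_z\times s-\kappa xv,\qquad D=\kappa\sum_{k=y,z}(e_k\times s)(e_k\times s)^{\mathsf T}. \tag{3}$$

Thus $\det\Phi(t,0)=\exp(-2\kappa\int_0^tx\,d\tau)$, $\operatorname{tr}D=\kappa(1+x^2)$ and $\det D=\kappa^2x^2$.

A periodic point of $F$ is called *stable* if both its multipliers have modulus less than one. The set $\mathcal S$ of stable points is at most countable. Along the trajectory of $a\in\mathcal S$ we define

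$$\Sigma_a(t)=\int_{-\infty}^t\Phi(t,\tau)D(\tau)\Phi(t,\tau)^{\mathsf T}d\tau,\qquad P_a(t)=\frac1{2\sqrt{\det\Sigma_a(t)}}. \tag{4}$$

The matrix $\Sigma_a$ is the long-time covariance of the quadratic Lindblad equation (6) below. It therefore defines a centred one-mode Gaussian state $\sigma_a(t)$, of purity $P_a(t)\le1$.

We use spin coherent states $|s\rangle$ [18] and the uniform measure $d\mu$ of total mass $2j+1$ on the sphere. Let $\varrho(s,s')=\langle s|\varrho_N(t)|s'\rangle$ and $Q(s)=\varrho(s,s)$. The Husimi measure $d\nu_{N,t}=Q\,d\mu$ is a probability measure, and

$$P_N(t)=\iint|\varrho(s,s')|^2d\mu\,d\mu',\qquad |\varrho(s,s')|^2\le Q(s)Q(s'). \tag{5}$$

The first two lemmas are versions of the finite-time limits of [6–8] that need no assumption on the state.

**Lemma 1.** *For smooth $f$ and bounded $t\ge0$,*
$$\Big|\int f\,d\nu_{N,t}-\int f\circ\varphi_t\,d\nu_{N,0}\Big|\le C\|f\|_{C^2}/N .$$

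*Proof.* The projector $\Pi_s=|s\rangle\langle s|$ satisfies
$$\mathbf S\,\Pi_s=\big[js+\tfrac12(\nabla+is\times\nabla)\big]\Pi_s .$$
This is checked directly for $j=\frac12$ and extends to tensor powers by the product rule. Insert this identity and its adjoint in (1). The terms of order $j$ cancel, and integration by parts gives, for every solution of (1),
$$\frac d{dt}\int fQ\,d\mu=\int(\mathcal A_tf+j^{-1}\mathcal B_tf)\,Q\,d\mu .$$
Here $\mathcal A_t$ and $\mathcal B_t$ are differential operators of orders one and two, with smooth coefficients independent of $j$.

Evaluate this relation in a coherent state, use $\int sQ\,d\mu=\langle\mathbf S\rangle/(j+1)$, and let $j\to\infty$. The result is $\mathcal A_t1=0$ and $\mathcal A_ts=G\times s$, so $\mathcal A_t=(G\times s)\cdot\nabla$. Now take the test function $f\circ\varphi_t\circ\varphi_\tau^{-1}$ and integrate over $0\le\tau\le t$. ∎

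In particular, if $\nu_{N,0}\to\nu$ weakly, then $\nu$ is $F$-invariant and $\nu_{N,t}\to\nu_t=(\varphi_t)_*\nu$.

To resolve the scale $N^{-1/2}$, take points $s_N\to s_\infty$ with convergent initial frames. Along $s=\varphi_t(s_N)$ use the eigenbasis $|n\rangle$ of $\hat n=j-s\cdot\mathbf S$, transported by the Hamiltonian $G\cdot\mathbf S$. In this basis $e_1\cdot\mathbf S/\sqrt j$ and $e_2\cdot\mathbf S/\sqrt j$ converge entrywise to canonical operators $\hat q$ and $\hat p$. Put $r=e_1\hat q+e_2\hat p$.

**Lemma 2.** *Along a subsequence, $\varrho_N(t)$ converges entrywise in this basis, for all $t\ge0$, to a positive operator $\sigma(t)$. Its characteristic function $\chi_t(\xi)=\operatorname{tr}[\sigma(t)e^{i\xi\cdot r}]$ satisfies*
$$\chi_t(\xi)=\chi_0\big(\Phi(t,0)^{\mathsf T}\xi\big)\,e^{-\xi\cdot\Delta_t\xi/2},\qquad \Delta_t=\int_0^t\Phi(t,\tau)D(\tau)\Phi(t,\tau)^{\mathsf T}d\tau .$$
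*In particular, the mass $m=\operatorname{tr}\sigma(t)\le1$ is constant.*

*Proof.* Apply $\mathcal D[A+\alpha]=\mathcal D[A]+\frac12[\bar\alpha A-\alpha A^\dagger,\,\cdot\,]$ with $\alpha=jw$, and expand $S_z^2$ around $jz$. The linear Hamiltonian terms add up to $G\cdot\mathbf S$. In the moving basis the generator is therefore exactly

$$-\frac{iu}2[\hat z^2,\,\cdot\,]+\kappa\mathcal D[\hat y+i\hat z],\qquad \hat y=\frac{S_y-jy}{\sqrt j},\quad \hat z=\frac{S_z-jz}{\sqrt j}. \tag{6}$$

The matrices $\hat y,\hat z$ are tridiagonal and converge entrywise to $r_y,r_z$. Each entry of $\varrho_N$ thus has a bounded time derivative. The Arzelà–Ascoli theorem gives a limit $\sigma(t)\ge0$ of trace at most one, which solves the limiting quadratic equation entrywise.

By continuity, this equation may be tested against any operator with rapidly decreasing matrix elements, that is, with a Schwartz Weyl symbol. It follows that
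$$\partial_t\chi=(K^{\mathsf T}\xi)\cdot\nabla_\xi\chi-\tfrac12(\xi\cdot D\xi)\chi$$
in the sense of distributions. Integration along characteristics proves the formula. ∎

We call $\sigma$ a *local limit*. The coherent state displaced by $v/\sqrt j$ from $\varphi_t(s_N)$ converges in norm, up to a phase, to the oscillator coherent state $|v\rangle$. Under the same rescaling $d\mu\to d^2v/2\pi$. Consequently, over the disc of radius $R/\sqrt j$ around $\varphi_t(s_N)$,

$$\lim_{R\to\infty}\lim_{N\to\infty}\int_{\rm disc}Q\,d\mu=m,\qquad
\lim_{R\to\infty}\lim_{N\to\infty}\iint_{\rm disc\times disc}|\varrho(s,s')|^2d\mu\,d\mu'=\operatorname{tr}\sigma(t)^2. \tag{7}$$

Both limits in $R$ are increasing. The periodicity of $\varrho_N$ now restricts where a local limit can be nonzero.

**Lemma 3.** *If $m>0$, then $s_\infty\in\mathcal S$, and $|s_N-s_\infty|=O(N^{-1/2})$ along a subsequence. If $s_N=a\in\mathcal S$ for all $N$, then $\sigma(t)=m\sigma_a(t)$.*

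*Proof.* Choose an integer $n\ge1/m$. By (7), for large $R$ and $N$, each of the $n+1$ discs around $s_N,Fs_N,\dots,F^ns_N$ has $\nu_{N,0}$-measure greater than $1/(n+1)$. Two of them must overlap. Since $F^{-1}$ is Lipschitz, there is a $p\ge1$ such that, along a subsequence,

$$|F^ps_N-s_N|=O(N^{-1/2}). \tag{8}$$

Hence $F^ps_\infty=s_\infty$. Put $A=\Phi(pT,0)$ and $\Delta=\Delta_{pT}$.

The frames at times $0$ and $pT$ differ by a rotation about $s_N$ and a tilt of order $N^{-1/2}$. Along a further subsequence, the corresponding unitaries converge strongly, up to phases, to a phase-space rotation and a displacement. Regarding $\xi$ as a tangent vector absorbs the rotation. The identity $\varrho_N(pT)=\varrho_N(0)$ then gives

$$\chi_0(\xi)=e^{i\xi\cdot d}\,\chi_0(A^{\mathsf T}\xi)\,e^{-\xi\cdot\Delta\xi/2} \tag{9}$$

for some vector $d$.

The function $\chi_0$ is square integrable and nonzero, and $\Delta\ne0$. Integrating the squared modulus of (9) shows that $|\det A|<1$. Thus $x$ does not vanish identically on the orbit, and $\Delta$ is positive definite. Iteration of (9) gives
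$$|\chi_0(\xi)|\le m\exp\Big[-\frac12\sum_{k\ge0}\xi\cdot A^k\Delta(A^{\mathsf T})^k\xi\Big].$$
Since $\chi_0\ne0$ near the origin, the series converges, so $A^k\to0$. This proves stability. As $A-1$ is invertible, (8) implies $|s_N-s_\infty|=O(N^{-1/2})$.

If $s_N=a$, then $d=0$, and iterating (9) yields $\chi_0(\xi)=m\,e^{-\xi\cdot\Sigma_a(0)\xi/2}$. ∎

Next we identify the mass. Recall that $s$ is *chain recurrent* if, for every $\delta>0$, some sequence $s=s_0,\dots,s_k=s$ with $k\ge1$ satisfies $|s_{i+1}-Fs_i|<\delta$ [19]. Stable points are isolated in the chain-recurrent set.

**Lemma 4.** *A compact set without chain-recurrent points has $\nu_{N,0}$-measure $O(1/N)$. A hyperbolic periodic point $a$ that is isolated in the chain-recurrent set has a neighbourhood on which*
$$\int|s-a|^2d\nu_{N,0}=O(1/N).$$
*If $\nu_{N,0}\to\nu$, every local limit with $s_N=a$ has mass $\nu(\{a\})$.*

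*Proof.* Lemma 1 and periodicity give, for fixed smooth $f$ and fixed $p$,

$$\int(f\circ F^p-f)\,d\nu_{N,0}=O(1/N). \tag{10}$$

Suppose $s$ is not chain recurrent. Following Conley [19], let $\mathcal W$ be the open set of endpoints of $\delta$-chains starting at $s$. For small $\delta$ we have $s\notin\overline{\mathcal W}$, $Fs\in\mathcal W$ and $F\overline{\mathcal W}\subset\mathcal W$. Take $0\le f\le1$ supported in $\mathcal W$ and equal to one near $F\overline{\mathcal W}\cup\{Fs\}$. Then $f\circ F-f$ is nonnegative everywhere and equals one near $s$. Equation (10) and compactness prove the first claim.

Let $a$ have period $p$ and tangent map $A$. Split tangent vectors into unstable and stable parts, $v=v_++v_-$, and set
$$\psi(v)=\sum_{k\ge1}|A^{-k}v_+|^2-\sum_{k\ge0}|A^kv_-|^2 .$$
Then $\psi(Av)-\psi(v)\ge|v|^2/2$. Let $f$ equal $\psi$ in a chart near $a$, with sufficiently small support. Close to $a$, the function $f\circ F^p-f$ is at least a positive multiple of $|s-a|^2$. The rest of its support has measure $O(1/N)$ by the first claim. Equation (10) now gives the moment bound.

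By Chebyshev's inequality, the mass of this neighbourhood outside the disc of radius $R/\sqrt j$ is at most $C/R^2$. Together with (7), this proves the last claim. ∎

The Husimi measure alone does not control the purity, because distant parts of the state could be mutually coherent. The last estimate limits such coherence.

**Lemma 5.** *We have $\dot P_N\le2\kappa P_N$ and*

$$\frac1T\int_0^Tdt\iint|w-w'|^2\,|\varrho(s,s')|^2d\mu\,d\mu'\le\frac{18}j. \tag{11}$$

*Proof.* The standard balance equation for the Hilbert–Schmidt norm (compare [20]) reads
$$\dot P_N=\frac\kappa j\Big(2\operatorname{tr}\varrho_N^2S_x-\|[S_+,\varrho_N]\|_2^2\Big).$$
It gives the first claim. By periodicity it also bounds the average of $\|[S_+,\varrho_N]\|_2^2$ by $2j$.

Let $|s,1\rangle$ be the state $n=1$ at $s$. Then $S_+|s\rangle=jw|s\rangle+c_+(s)|s,1\rangle$ and $S_-|s\rangle=j\bar w|s\rangle+c_-(s)|s,1\rangle$, where $|c_\pm|^2=j(1\mp x)^2/2\le2j$. Therefore
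$$j(w-w')\varrho(s,s')=\langle s|[S_+,\varrho_N]|s'\rangle-\bar c_-(s)\langle s,1|\varrho_N|s'\rangle+c_+(s')\langle s|\varrho_N|s',1\rangle .$$
By Schur's lemma, both families of states resolve the identity with the measure $d\mu$. Each of the three terms on the right thus has time-averaged $L^2$ norm at most $\sqrt{2j}$. ∎

## 3. Model study: Purity and negativity of the Bose–Hubbard dimer

Unless stated otherwise, we now take $h=0$ and let $\varepsilon(t)$ be real analytic, periodic and not constant. The parameters $J$, $u$ and $\kappa>0$ are arbitrary. This includes all the regimes studied in [2].

For $a\in\mathcal S$, let $\sigma_{a,N}(t)$ be the Gaussian state $\sigma_a(t)$, truncated to $n\le N$ and written in the moving basis at $\varphi_t(a)$. By compactness, every sequence of particle numbers has a subsequence along which $\nu_{N,0}$ converges.

**Theorem 1.** *Let $\nu_{N,0}\to\nu$ and put $m_a=\nu(\{a\})$. Then, for every $t$,*

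$$\Big\|\varrho_N(t)-\sum_{a\in\mathcal S}m_a\sigma_{a,N}(t)\Big\|_2\to0, \tag{12}$$

*and, uniformly in $t$,*

$$P_N(t)\to P_\infty(t)=\sum_{a\in\mathcal S}\frac{m_a^2}{2\sqrt{\det\Sigma_a(t)}}. \tag{13}$$

*Proof.* By Lemmas 3 and 4, the local limit at $a\in\mathcal S$ is $m_a\sigma_a$. Restricting (5) to discs around finitely many stable trajectories and using (7) gives

$$\liminf_NP_N(t)\ge P_\infty(t). \tag{14}$$

For the upper bound we divide the pairs $(s,s')$ in (5) into three classes.

*Nearby pairs.* Fix $t$, $L$ and $\eta>0$. Call $s$ heavy if the disc of radius $L/\sqrt j$ around it has $\nu_{N,t}$-measure at least $\eta$. By (5), pairs with $|s-s'|\le L/\sqrt j$ and $s$ not heavy contribute at most $\eta$.

For some $R$ and all large $N$, every heavy point lies within $R/\sqrt j$ of the finite set $\{\varphi_t(a):a\in\mathcal S,\ m_a\ge\eta\}$. Otherwise there is a sequence of heavy points whose rescaled distance from this set diverges. Its local limit has mass at least $\eta$. By Lemma 3, a subsequence stays within $O(N^{-1/2})$ of $\varphi_t(a)$ for some $a\in\mathcal S$. Weak convergence then forces $m_a\ge\eta$, a contradiction.

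Applying (7) to the heavy points and letting $\eta\to0$, we obtain for every $L$

$$\limsup_N\iint_{|s-s'|\le L/\sqrt j}|\varrho(s,s')|^2d\mu\,d\mu'\le P_\infty(t). \tag{15}$$

*Mirror pairs.* Estimate (11) does not distinguish $(x,w)$ from $(-x,w)$. Define the closed sets
$$\mathcal M_\delta=\{(s,s'):|w-w'|\le\delta,\ |x+x'|\le\delta\}.$$
We claim that any two trajectories, equal or not, lie in $\mathcal M_0$ only at isolated times. If not, they lie there at all times, by analyticity. They then share the same $\Omega$, and (2) gives $x\Omega=0$ and $\dot x=0$. There are two cases.

- If $x\ne0$, then $\Omega=0$. Hence $z=0$, $y$ is constant, and $\varepsilon=-\kappa y/2$ is constant.
- If $x=0$, then $w=w(0)e^{-2iJt}$ and $(uz-2\varepsilon)y=\kappa$. For $J\ne0$ this fails when $y$ vanishes. For $J=0$ it makes $\varepsilon$ constant.

Both cases are excluded, which proves the claim. By Fubini's theorem, $(\nu_t\otimes\nu_t)(\mathcal M_0)=0$ for almost every $t$. By (5) and weak convergence, the time-averaged contribution of $\mathcal M_\delta$ has upper limit at most
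$$\beta_\delta=\frac1T\int_0^T(\nu_t\otimes\nu_t)(\mathcal M_\delta)\,dt,$$
and $\beta_\delta\to0$ as $\delta\to0$.

*All other pairs.* If $|x+x'|>\delta$, then $|x-x'|\le2|w-w'|/\delta$. Fix $\ell>0$ and take $L=\ell(1+2/\delta)$. For large $N$, a pair outside $\mathcal M_\delta$ with $|s-s'|>L/\sqrt j$ must have $|w-w'|>\ell/\sqrt j$. By (11), these pairs contribute at most $18/\ell^2$ on average.

Adding the three bounds gives $\limsup\bar P_N\le\bar P_\infty+\beta_\delta+18/\ell^2$. Let $\delta\to0$ and $\ell\to\infty$. With (14), this proves $P_N\to P_\infty$ in $L^1(0,T)$. The function $P_\infty$ is continuous and periodic, and $e^{-2\kappa t}P_N(t)$ is nonincreasing by Lemma 5. The convergence is therefore uniform.

Finally, $\operatorname{tr}\varrho_N\sigma_{a,N}\to m_aP_a$ and $\operatorname{tr}\sigma_{a,N}\sigma_{b,N}\to\delta_{ab}P_a$. The squared norm in (12) tends to $P_\infty-2P_\infty+P_\infty=0$. ∎

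If the mean-field system has no stable cycle, the purity thus tends to zero along the full sequence. This holds whether the attractor is chaotic, quasiperiodic or a marginal cycle. Since $m_a$ is constant along a cycle, a stable cycle of period $p$ contributes at most $1/p$. A limiting purity above $1/2$ requires a stable period-one cycle.

Formula (4) also describes the approach to a bifurcation $u=u_c$ at which the multipliers $\lambda_1,\lambda_2$ of a cycle are distinct. We have $\Sigma_a=\sum_kA^k\Delta(A^{\mathsf T})^k$. The matrix $\Delta$ remains positive definite at $u_c$, because no trajectory stays on $x=0$. Bounding $\Delta$ above and below by multiples of the identity in an eigenbasis of $A$ gives
$$P_a\asymp\sqrt{(1-|\lambda_1|^2)(1-|\lambda_2|^2)} .$$
Hence $P_a$ vanishes as $|u-u_c|^{1/4}$, $|u-u_c|^{1/2}$ and $|u-u_c|$ at generic tangent, period-doubling and Neimark–Sacker bifurcations, respectively.

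We can now answer the purity question of [2].

**Theorem 2.** *For all $J$, $u$, $\kappa>0$ and every nonconstant periodic analytic $\varepsilon(t)$,*
$$\limsup_{N\to\infty}\bar P_N<1 .$$

*Proof.* Suppose the upper limit is one. By Theorem 1 there is a stable fixed point $a$ of $F$ with $\det\Sigma_a(t)\equiv\frac14$.

Let $\Theta$ be the covariance matrix of $(r_y,r_z)$. Projection onto the $(y,z)$ plane multiplies areas by $|x|$, so $\det\Theta=x^2\det\Sigma_a$. The equation $\dot\Sigma_a=K\Sigma_a+\Sigma_aK^{\mathsf T}+D$ and (3) give
$$\frac d{dt}\det\Sigma_a=\kappa\,(\operatorname{tr}\Theta-4x\det\Sigma_a).$$
Thus $\operatorname{tr}\Theta=x$ and $\det\Theta=x^2/4$, which forces $\Theta=\frac x2\mathbb 1$.

Stability implies $\int_0^Tx\,dt>0$. On an interval where $x>0$, use $(y,z)$ as coordinates and let $M$ be the Jacobian of the flow (2). Then

$$\dot\Theta=M\Theta+\Theta M^{\mathsf T}+\kappa x^2\mathbb 1 . \tag{16}$$

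It follows that $M+M^{\mathsf T}$ is a multiple of the identity. This is the Cauchy–Riemann condition $\partial\dot w/\partial\bar w=0$. Since $\partial x/\partial\bar w=-w/2x$ and $\partial\Omega/\partial\bar w=iu/2$, it reads

$$w\Omega=iux^2 . \tag{17}$$

By analyticity, (17) holds for all $t$.

For $h=0$, equation (2) can be written as $\dot x=2\kappa z^2-\operatorname{Re}(w\Omega)$. By (17), $\dot x=2\kappa z^2\ge0$. Periodicity now forces $z=0$, with $x>0$ and $y$ constant. The real part of $\dot w=0$ gives $\varepsilon=-\kappa y/2$, a contradiction. ∎

The weights become definite under the following hypothesis, which holds for every Morse–Smale map.

**(H)** The chain-recurrent set of $F$ consists of finitely many hyperbolic cycles.

For example, at $u=0$ the vector field (2) is conformal, so $F$ is a Möbius map. If $\kappa>2\max|\varepsilon|$, then $\dot x>0$ on $x=0$, and $F$ maps the hemisphere $x\ge0$ into its interior. It then has one hyperbolic source and one hyperbolic sink, and the sink attracts every other point. This structure persists for small $|u|$.

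As in [2], the negativity is $\mathcal N[\varrho]=\frac12\sum_{k\ne l}|\varrho_{kl}|$, where $k$ and $l$ are occupations of the first site.

**Theorem 3.** *In the setting of Theorem 1, assume (H). Then $\sum_{a\in\mathcal S}m_a=1$, and (12) holds in trace norm. Whenever the points $\varphi_t(a)$, $a\in\mathcal S$, have distinct $z$-coordinates different from $\pm1$,*

$$\frac{\mathcal N[\varrho_N(t)]}{\sqrt N}\to\sum_{a\in\mathcal S}m_aP_a(t)\sqrt{\pi\,e_z\cdot\Sigma_a(t)e_z}. \tag{18}$$

*If there is only one stable cycle, of period $p$, then $m_a=1/p$ and no subsequence is needed. For $p=1$, (18) may also be averaged over the period.*

*Proof.* By Lemma 4, $\nu$ is supported on the periodic points, and its atoms are the masses of the local limits. By Lemma 3, only stable points carry mass.

Choose a projector $\Pi$, of rank bounded in $N$, that carries all but $\delta$ of the Gaussian mixture. By (12), the compressions of the two operators to $\Pi$ agree asymptotically in trace norm. The inequality $\|\varrho-\Pi\varrho\Pi\|_1\le2\sqrt{1-\operatorname{tr}\Pi\varrho}$ then gives trace-norm convergence.

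For the negativity, let $d_k$ be the distance from $k$ to the finite set of values $j(1+z)$ taken by all periodic trajectories at time $t$. Under $\nu_{N,t}$, the variable $(1+z)/2$ is a mixture, with weights $\varrho_{kk}$, of beta distributions of mean $(k+1)/(N+2)$ and variance $O(1/N)$. Lemmas 1 and 4 therefore give $\sum_kd_k^2\varrho_{kk}\le CN$. By the Cauchy–Schwarz inequality,
$$\sum_k\sqrt{\varrho_{kk}}\le CN^{1/4},\qquad \sum_{d_k>R\sqrt N}\sqrt{\varrho_{kk}}\le CN^{1/4}R^{-1/2}.$$
Since $|\varrho_{kl}|^2\le\varrho_{kk}\varrho_{ll}$, entries with $d_k$ or $d_l$ above $R\sqrt N$ contribute at most $C\sqrt{N/R}$. There are $O(R^2N)$ other entries. By (12), replacing them with those of the Gaussian mixture changes the sum by $o(\sqrt N)$.

Choose $e_1$ along the tangential part of $e_z$. Up to phases, the occupation amplitudes of $|n\rangle$ are Krawtchouk functions. On the mesh $[j(1-z^2)]^{-1/2}$ they converge to Hermite functions [21]. The rescaled moduli of the entries of $\sigma_{a,N}$ thus converge in $L^2$ to
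$$|\sigma_a(q,q')|=\frac1{\sqrt{2\pi\Sigma_{11}}}\exp\Big[-\frac{(q+q')^2}{8\Sigma_{11}}-\frac{(q-q')^2}{8\Sigma_{11}P_a^2}\Big].$$
Its integral is $2P_a\sqrt{2\pi\Sigma_{11}}$, and $(1-z^2)\Sigma_{11}=e_z\cdot\Sigma_ae_z$. Letting $R\to\infty$ gives (18).

The bound $\mathcal N\le C\sqrt N$ is uniform in $t$. Moreover $z=\pm1$ only at isolated times, since $\dot x=\kappa$ there. Dominated convergence justifies the period average. ∎

One additional control field removes the obstruction of Theorem 2. The field $h(t)$ in (1) is an imaginary part of the tunnelling amplitude.

**Proposition.** *Let $J\ne0$, $\kappa>0$, and let $|u|$ be sufficiently small. There are nonconstant periodic analytic fields $\varepsilon,h$ for which $\varrho_N(t)$ approaches a pure squeezed state in trace norm at every $t$.*

*Proof.* We choose the orbit first, so that (17) holds. Solve
$$\dot w=-2iJw+iux^3/w,\qquad x=\sqrt{1-|w|^2},\qquad w(0)=w_0\in(0,1).$$
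For small $u$ the solution returns to the real axis after a time close to $\pi/2|J|$. The symmetry $w(t)\mapsto\bar w(-t)$ then makes it periodic. Take its period as $T$, and define the fields along it by
$$2\varepsilon+ih=uz-\kappa w-iux^2/w .$$
The orbit now satisfies both (2) and (17).

At $u=0$, in the frame rotating with the orbit, (2) becomes $\dot w=\kappa x(w_0-w)$. This is a Möbius flow with one source and one sink. For small $u$, (H) therefore holds, and our orbit is the only stable cycle. By Lemmas 3 and 4 its local limit is $\sigma_a$, with mass one. Entrywise convergence to a state of trace one implies trace-norm convergence.

By (17), $M+M^{\mathsf T}=(\operatorname{tr}M)\mathbb 1$, and direct differentiation gives $\operatorname{tr}M=\dot x/x-2\kappa x$. Hence $\Theta=\frac x2\mathbb 1$ is the unique periodic solution of (16). The eigenvalues of $\Sigma_a$ are $x/2$ and $1/(2x)$, so $\sigma_a$ is pure and squeezed. ∎

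At $u=0$ this is the known squeezed state of the driven Dicke model [10], seen in a rotating frame. The construction continues it to nonzero interaction without loss of limiting purity.

## 4. Absence of an effective time-independent generator

We return to finite $N$, with $h=0$ and $\varepsilon=\mu_0+\mu_1\sin(\omega t+\theta)$. The choice in [2] is $\theta=0$.

**Theorem 4.** *Fix $N\ge2$, $\gamma>0$, any $J$, $(U,\mu_0)\ne(0,0)$ and $\mu_1\cos\theta\ne0$. There is an $\omega_0$ such that, for every $\omega>\omega_0$, no Lindblad generator $\mathcal L_{\rm eff}$ satisfies $\mathcal P_F=e^{T\mathcal L_{\rm eff}}$.*

*Proof.* Write $\mathcal L_t=\mathcal L^{(0)}+\sin(\omega t+\theta)\mathcal L^{(1)}$. For large $\omega$, the principal logarithm $\mathcal K=T^{-1}\log\mathcal P_F$ is given by the convergent Magnus series [22], and $\mathcal K\to\mathcal L^{(0)}$. We first show that $\mathcal K$ is the only candidate, and then that it has a negative transition rate.

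*Other branches.* Suppose $\mathcal L_{\rm eff}=-i[H',\,\cdot\,]+\sum_k\mathcal D[A_k]$, with $H'$ and all $A_k$ traceless. Taking determinants gives
$$\operatorname{Tr}\mathcal L^{(0)}=\operatorname{Tr}\mathcal L_{\rm eff}=-(N+1)\sum_k\|A_k\|_2^2 .$$
The dissipative part is thus bounded uniformly in $\omega$. Since $\mathcal L_{\rm eff}$ commutes with $\mathcal P_F$, it commutes with $\mathcal K$. Hence $[\operatorname{ad}H',\mathcal K]$ is bounded too.

The map $H'\mapsto[\operatorname{ad}H',\mathcal L^{(0)}]$ is injective on traceless Hermitian matrices. Indeed, if the commutator vanishes, uniqueness of the traceless Lindblad form [23] gives $[H',H_0]=0$ and $[H',S_+]=cS_+$ with real $c$, where $H_0$ is the static Hamiltonian. By irreducibility, $H'=cS_x$. Our assumptions give $[S_x,H_0]\ne0$, so $c=0$.

Because $\mathcal K\to\mathcal L^{(0)}$, it follows that $H'$ is uniformly bounded for large $\omega$. Then $\|T\mathcal L_{\rm eff}\|<\ln2$, and so $\mathcal L_{\rm eff}=\mathcal K$.

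*A negative rate.* Let $|0\rangle$ and $|2\rangle$ be the states $n=0,2$ at a point $s$. If $\mathcal K$ were of Lindblad form, then
$$\Gamma(s)=\langle2|\,\mathcal K(|0\rangle\langle0|)\,|2\rangle$$
would be nonnegative.

Regard superoperators as polynomials in left and right multiplications by spin components. A term $\varrho\mapsto A\varrho B$ contributes to $\Gamma$ only if $A$ and $B$ both have degree at least two. Now $\mathcal L^{(0)}$ has degree two and $\mathcal L^{(1)}$ has degree one. A nested commutator with $k$ factors $\mathcal L^{(0)}$ therefore has degree at most $k+1$. Through order $\omega^{-3}$, the only Magnus term that can contribute is $\mathfrak a^3\mathcal L^{(1)}$, where $\mathfrak a=[\mathcal L^{(0)},\,\cdot\,]$.

Its coefficient follows from the part $\mathcal K_1$ of $\mathcal K$ that is linear in $\mathcal L^{(1)}$:
$$\int_0^Te^{-t\mathfrak a}\mathcal K_1\,dt=\int_0^T\sin(\omega t+\theta)\,e^{-t\mathfrak a}\mathcal L^{(1)}dt,\qquad
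\mathcal K_1=\frac{\mathfrak a(\omega\cos\theta+\mathfrak a\sin\theta)}{\mathfrak a^2+\omega^2}\,\mathcal L^{(1)} .$$
The coefficient is $-\omega^{-3}\cos\theta$.

Only the part of bidegree $(2,2)$ is needed, so operator ordering is irrelevant. Denote left multiplication by $S_x,S_y,S_z,S_+$ by commuting symbols $X,Y,Z$ and $W=Y+iZ$. Their complex conjugates denote right multiplication by $S_x,S_y,S_z,S_-$. With $g=4\gamma$, the leading symbols are
$$\mathcal L^{(0)}:\ -iU(Z^2-\bar Z^2)+g\big[|W|^2-\operatorname{Re}(Y^2+Z^2)\big],\qquad \mathcal L^{(1)}:\ -4\mu_1\operatorname{Im}Z .$$
On leading symbols, $\mathfrak a$ acts as a derivation that commutes with conjugation. The spin commutators give
$$\mathfrak aX=2UYZ-g|W|^2,\qquad \mathfrak aW=X(gW-2UZ),\qquad \mathfrak aZ=igX(\bar W-Y).$$
A second application gives
$$\frac{\mathfrak a^2Z}{ig}=(2UYZ-g|W|^2)(\bar W-Y)+|X|^2(g\bar W-2U\bar Z)-X^2\big[g(W+\bar W-Y)-2UZ\big].$$
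After a third, the $(2,2)$ part of $\mathfrak a^3Z$ is $igE$, where
$$\begin{aligned}
E={}&g^2\big(X|W|^2\bar W+\bar X|W|^2Y-X|X|^2\bar W\big)-8U^2\bar XY|Z|^2\\
&+2Ug\big[X\bar W^2(2Z+iY)+2\bar X\bar WYZ+X|W|^2\bar Z+i|X|^2\bar XW+\bar X\bar Z(X^2-WY)\big].
\end{aligned}$$

With $\zeta=e_1+ie_2$ we have $\langle2|S_kS_l|0\rangle=\frac14\sqrt{2N(N-1)}\,\zeta_k\zeta_l$. A $(2,2)$ symbol thus contributes $N(N-1)/8$ times its value at $(X,Y,Z)=\zeta$.

Take $s=(x,y,0)$ and $\zeta=(iy,-ix,1)$, so that $W=i(1-x)$. The terms of $E$ proportional to $Ug$ are then purely imaginary. The others give $\operatorname{Re}E=xy\,[8U^2-3g^2(1-x)^2]$. Therefore

$$\Gamma(s)=\frac{N(N-1)\,g\mu_1\cos\theta}{2\omega^3}\;xy\,\big[8U^2-3g^2(1-x)^2\big]+O(\omega^{-4}). \tag{19}$$

The leading term is odd in $y$ and does not vanish identically. At a suitable fixed $s$ we thus have $\Gamma(s)<0$ for all large $\omega$. ∎

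The test uses a transition across two levels, which a qubit lacks, so it is consistent with [13, 14]. At these frequencies all eigenvalues of $\mathcal P_F$ are close to one, and the negative-eigenvalue test of [2] cannot detect the obstruction.

## 5. Conclusions

In the thermodynamic limit, the purity of the asymptotic Floquet state of the dimer comes entirely from linearly stable mean-field cycles. Each cycle contributes through its weight and a $2\times2$ covariance matrix. When only the energy offset is modulated, the upper limit of the averaged purity is strictly below one for all parameters. At weak interaction, a modulated complex tunnelling amplitude makes a pure periodic state attainable. Under (H) with a single stable period-one cycle, the negativity grows as $\sqrt N$ and does not saturate. At fixed $N\ge2$, fast driving leaves a negative rate of order $\omega^{-3}$ that excludes an exact Floquet Lindbladian.

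Some questions remain open. We have not determined the weights $m_a$ when several attractors coexist, which should require a large-deviation analysis. We have also not verified (H) at the parameters plotted in [2], although Theorems 1 and 2 apply there without it. The threshold in Theorem 4 may depend on $N$, and the joint limit of large particle number and high frequency is not covered.
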